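\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\newcommand{\epsi}{\varepsilon}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\pow}[1]{\llbracket #1 \rrbracket}
\newcommand{\stack}[1]{\mathcal{M}^\mathrm{Kss}_{#1}}
\newcommand{\modspace}[1]{M^\mathrm{Kps}_{#1}}
\newcommand{\Def}[1]{\mathrm{Def}_{#1}}
\newcommand{\DefqG}[1]{\mathrm{Def}^{\mathrm{qG}}_{#1}}
\newcommand{\TTqG}[2]{\mathbb{T}^{\mathrm{qG},#1}_{#2}}
\newcommand{\cTqG}[2]{\mathscr{T}^{\mathrm{qG},#1}_{#2}}
\newcommand{\hatotimes}{\mathbin{\widehat{\otimes}}_{\mathbb{C}}}
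\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakX}{\mathfrak{X}}

\title[Toric deformation spaces and K-moduli: short proofs]{On deformation spaces of toric singularities and on branches of K-moduli: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of four theorems of Petracci. The first two classify the deformation spaces of embedding dimension $\leq 2$ of isolated $\QQ$-Gorenstein toric singularities and rule out Murphy's law for these singularities. We deduce them from Altmann's equations by linear algebra.

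The other two concern K-moduli. We show that the square of the deformation space of any isolated Gorenstein toric $3$-fold singularity is exactly the $\QQ$-Gorenstein deformation space of a K-polystable toric Fano variety of any given dimension $\geq 3$; Petracci proved this up to retraction. The unboundedness of the number of local branches of K-moduli then follows by comparing dimensions.
\end{abstract}

\maketitle

\section{Introduction}

This note contains simpler proofs of the four main theorems of \cite{Pet22}. Two of them are about toric singularities and two are about toric Fano varieties. We work over an algebraically closed field $\CC$ of characteristic $0$.

\subsection{Isolated $\QQ$-Gorenstein toric singularities}

According to Vakil's \emph{Murphy's law} \cite{Vak06}, every singularity of finite type over $\ZZ$ occurs, up to smooth factors, as the deformation space of an isolated normal Cohen--Macaulay $3$-fold singularity. Building on the work of Altmann \cite{Alt95, Alt97}, Petracci showed that the toric $\QQ$-Gorenstein case is very different.

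\begin{maintheorem}[\cite{Pet22}] \label{thm:classification}
Up to isomorphism, the hulls of embedding dimension $\leq 2$ of the deformation functors of isolated $\QQ$-Gorenstein toric singularities are precisely the following seven pairwise non-isomorphic $\CC$-algebras:
\begin{enumerate}
\item[0)] $\CC$,
\item[1.a)] $\CC[x]/(x^2)$,
\item[1.b)] $\CC\pow{x}$,
\item[2.a)] $\CC[x,y]/(x^2,y^2)$,
\item[2.b)] $\CC[x,y]/(x^2,xy,y^3)$,
\item[2.c)] $\CC\pow{x,y}/(x^2,xy)$,
\item[2.d)] $\CC\pow{x,y}$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[\cite{Pet22}] \label{thm:murphy}
If $R$ is the hull of an isolated $\QQ$-Gorenstein toric singularity, then $R\pow{u_1,\dots,u_s} \not\simeq \CC\pow{x_1,\dots,x_n}/(x_1^3)$ for all $s \geq 0$ and $n \geq 1$. In particular, Murphy's law fails for these singularities.
\end{maintheorem}

As in \cite{Pet22}, the starting point is Altmann's system of equations for the deformation space of the cone over a lattice polygon, and the task is to identify the algebra which it defines. In \cite{Pet22} this takes generalised Newton identities, normal forms for polygons, a determinant controlled by a convexity inequality, and a computation of discriminants.

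We need none of these steps. Altmann's equations say that all powers of an element of the algebra $\CC^m$ lie in a certain subspace of codimension $2$. From this point of view two facts suffice: a totally isotropic subspace of a non-degenerate quadratic space has at most half its dimension, and if $1,t,t^2,t^3$ are linearly dependent then they span $\CC[t]$. Coordinates of polygons appear only in the examples.

\subsection{K-polystable toric Fano varieties}

Let $\stack{n}$ be the stack of K-semistable Fano $n$-folds and let $\modspace{n}$ be its good moduli space; see \cite{Xu25}. Their local structure is governed by $\QQ$-Gorenstein deformations. Kaloghiros and Petracci \cite{KP21} used toric varieties to find the first singular points of $\stack{n}$. Further examples are in \cite{Pet21}, and Petracci and Villa \cite{PV26} have recently found singular points which are K-stable. The following general statement holds.

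\begin{maintheorem} \label{thm:fano}
Let $R$ be the hull of an isolated Gorenstein toric $3$-fold singularity and let $n \geq 3$. Then $R \hatotimes R$ is the hull of the $\QQ$-Gorenstein deformation functor of a K-polystable toric Fano $n$-fold.
\end{maintheorem}

The corresponding theorem of \cite{Pet22} provides a hull of the form $(R \hatotimes R)\pow{t_1,\dots,t_s}/I$, where the ideal $I$ contains no non-zero constants. Theorem~\ref{thm:fano} says that one can take $s=0$ and $I=0$.

\begin{maintheorem}[\cite{Pet22}] \label{thm:branches}
Given $n \geq 3$ and $r \geq 1$, there is a K-polystable toric Fano $n$-fold at which both $\stack{n}$ and $\modspace{n}$ have at least $r$ local branches.
\end{maintheorem}

Our arguments compare with the earlier ones as follows.
\begin{itemize}
\item From \cite{KP21, Pet22} we take the idea of placing a polygon $F$ at height $1$ and $-F$ at height $-1$, and the use of a product with $\PP^{n-3}$. The convex hull of these two polygons can give a Fano $3$-fold which is singular along curves, even after passing to index $1$ covers. For this reason \cite{Pet22} constructs a section of a restriction map by two inductions on Artin rings, and then adapts the construction to stacks.

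\item We add a large square at height $0$. All other facets become triangles with unit edges, and these have no $\QQ$-Gorenstein deformations. The standard local-to-global argument for isolated singularities (cf.\ \cite{HP10, Pet19}) then determines the hull. For three particular polygons, smoothness of the restriction map was already obtained in \cite{KP21, Pet21}.

\item For Theorem~\ref{thm:branches} we use a Minkowski sum of hexagons, as in \cite{Pet22}. We distinguish its branches by their dimensions. This removes the need for Segre products and for the computation of the group of components of the automorphism group.
\end{itemize}

No result of \cite{Pet22} is used below. The results which we quote all predate that paper; they are stated in \S\ref{sec:deformations}, \S\ref{sec:known_singularities} and \S\ref{sec:known_fano}.

\subsection*{Outline}
In \S\ref{sec:deformations} we recall some deformation theory, and \S\ref{sec:algebra} contains the algebra. Theorems~\ref{thm:classification} and~\ref{thm:murphy} are proved in \S\ref{sec:singularities}, using \S\ref{sec:powers}. Theorems~\ref{thm:fano} and~\ref{thm:branches} are proved in \S\ref{sec:fano}.

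\subsection*{Notation and conventions}
Toric varieties are normal. A lattice polytope has \emph{unit edges} if all its edge vectors are primitive. The identity component of an algebraic group $G$ is denoted by $G^0$.

\section{Deformations} \label{sec:deformations}

\subsection{Hulls}

We refer to \cite{Ser06} for the basics. A \emph{hull} of a deformation functor $D$ is a noetherian complete local $\CC$-algebra $R$ with residue field $\CC$, together with a smooth map $h_R \to D$ which is bijective on tangent spaces. Hulls are unique up to isomorphism, and the hull of a product of functors is the completed tensor product of their hulls. The hull of a singularity $Y$ is the hull of its deformation functor $\Def{Y}$, whose tangent space is denoted by $\TT^1_Y$.

We use the usual smoothness criterion: a map of deformation functors is smooth if it is surjective on tangent spaces and injective on compatible obstruction spaces.

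\subsection{$\QQ$-Gorenstein deformations and K-moduli} \label{sec:qG}

This subsection is needed only in \S\ref{sec:fano}; see \cite[\S2.1, \S2.2]{KP21} for its content.

Let $X$ be a normal $\QQ$-Gorenstein variety. Its canonical cover stack $\frakX \to X$ is locally $[\widetilde{U}/\mu_h] \to U$, where $\widetilde{U}$ is an index $1$ cover of $U$. One sets $\DefqG{X} = \Def{\frakX}$; this is $\Def{X}$ when $X$ is Gorenstein. The Ext groups of the cotangent complex of $\frakX$ with values in $\cO_\frakX$ are denoted by $\TTqG{q}{X}$, and the direct images on $X$ of the Ext sheaves by $\cTqG{q}{X}$. Then $\TTqG{1}{X}$ is the tangent space of $\DefqG{X}$, $\TTqG{2}{X}$ is an obstruction space, and $\cTqG{0}{X}$ is the tangent sheaf $\cT_X$. There is a spectral sequence
\begin{equation} \label{eq:spectral}
E_2^{p,q} = \rH^p(X, \cTqG{q}{X}) \Longrightarrow \TTqG{p+q}{X}.
\end{equation}

Now let $X$ be a K-polystable Fano $n$-fold and let $S$ be the hull of $\DefqG{X}$. The group $G = \Aut(X)$ is reductive \cite{ABHLX20}. By the slice theorem \cite{AHR20}, its action on $\TTqG{1}{X}$ comes from an action on $S$, and $S^G$ is the completed local ring of $\modspace{n}$ at $[X]$. The local branches of $\stack{n}$ and of $\modspace{n}$ at $[X]$ correspond to the minimal primes of $S$ and of $S^G$, respectively.

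\section{Algebraic preliminaries} \label{sec:algebra}

\subsection{Powers in a subspace} \label{sec:powers}

Let $e_1,\dots,e_m \in \ZZ^2$ be $m \geq 3$ distinct primitive vectors with sum zero. A line through the origin contains at most two of them, so they span the plane. These collections are exactly the sets of anticlockwise edge vectors of lattice polygons $F$ with unit edges: to recover $F$, concatenate the vectors in the order of their arguments.

\begin{construction}[Altmann \cite{Alt97}] \label{constr:algebra}
Regard $\CC^m$ as an algebra under componentwise multiplication, with unit $1 = (1,\dots,1)$. Set
\[
\epsi \colon \CC^m \to \CC^2, \quad \epsi(t) = \sum_{i=1}^m t_i e_i, \qquad W = \ker \epsi, \qquad V = \{ t \in W \mid t_m = 0 \}.
\]
Then $W = V \oplus \CC \cdot 1$ and $\dim V = m-3$. Let $\CC[V]$ be the ring of polynomial functions on $V$, and let $J \subseteq \CC[V]$ be the homogeneous ideal generated by the components of the maps $t \mapsto \epsi(t^k)$ for $k \geq 2$. We put $A_F = \CC[V]/J$.
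\end{construction}

The degree $2$ part $J_2$ consists of the quadrics $t \mapsto \lambda(\epsi(t^2))$, where $\lambda$ is a linear form on $\CC^2$. Such a quadric vanishes on $V$ if and only if it vanishes on $W$, because $\epsi((t+c)^2) = \epsi(t^2)$ for $t \in W$ and $c \in \CC$.

\begin{lemma} \label{lem:quadrics}
\begin{enumerate}
\item If $J_2 = 0$, then $J = 0$.
\item If $m \geq 5$, then $\dim J_2 = 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $J_2 = 0$, then $W$ is closed under squares, hence under products. So $t^k \in W$ for all $t \in W$ and all $k$.

(2) Suppose that $\lambda \neq 0$ and that $\sum_i \lambda(e_i) t_i^2$ vanishes on $W$. Let $s \leq 2$ be the number of indices with $\lambda(e_i) = 0$. Forgetting these coordinates maps $W$ onto a totally isotropic subspace for a non-degenerate quadratic form on $\CC^{m-s}$. The kernel of this map is the space of linear relations among the $s$ forgotten vectors, so it is zero if $s \leq 1$ and is a line if $s=2$. In the first case we get $2(m-2) \leq m$, and in the second $2(m-3) \leq m-2$. Either way $m \leq 4$.
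\end{proof}

\begin{proposition} \label{prop:small}
If $m=3$, then $A_F = \CC$. If $m=4$, then $A_F$ is isomorphic to $\CC[x]/(x^2)$ when $J_2 \neq 0$ and to $\CC[x]$ when $J_2 = 0$. If $m=5$, then up to scaling there is at most one non-zero $t \in V$ with $t^2 \in W$, and
\[
A_F \simeq
\begin{cases}
\CC[x,y]/(x^2,y^2) & \text{if there is no such } t, \\
\CC[x,y]/(x^2,xy,y^3) & \text{if $t$ exists and } t^3 \notin W, \\
\CC[x,y]/(x^2,xy) & \text{if $t$ exists and } t^3 \in W.
\end{cases}
\]
\end{proposition}

\begin{proof}
For $m \leq 4$ use $\dim V = m-3$ and Lemma~\ref{lem:quadrics}(1). Let $m=5$. By Lemma~\ref{lem:quadrics}(2) the space $(A_F)_2$ is a line, so multiplication is a non-zero symmetric bilinear form on the plane $(A_F)_1 = V^*$.

If this form has rank $2$, take a basis $x,y$ of isotropic vectors. Then $J_2 = \langle x^2,y^2 \rangle$. These quadrics have no common zero other than the origin and generate all cubics, so $J = (x^2,y^2)$.

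If it has rank $1$, take a basis $x,y$ with $x$ in the radical. Then $J_2 = \langle x^2,xy \rangle$, and its zero set is spanned by the vector $t$ with coordinates $(x,y) = (0,1)$. Modulo $(x^2,xy)$, a form $g$ of degree $k \geq 2$ is equal to $g(t) y^k$. Hence
\[
J = (x^2,xy) + (y^k \mid t^k \notin W).
\]
If $t^3 \notin W$, this is $(x^2,xy,y^3)$. If $t^3 \in W$, then $1,t,t^2,t^3$ lie in the $3$-dimensional space $W$. They are therefore linearly dependent, so they span $\CC[t]$. Thus all powers of $t$ lie in $W$ and $J = (x^2,xy)$.
\end{proof}

\begin{example} \label{ex:all}
All six cases occur. We label them as in Theorem~\ref{thm:classification} and list the vectors $e_i$. The pentagons in 2.a and 2.b are those of \cite{Pet22}, and the one in 2.c is from \cite[\S9]{Alt97}.
\begin{enumerate}
\item[0)] $(2,1), (-1,1), (-1,-2)$.
\item[1.a)] $(1,0), (0,1), (-2,1), (1,-2)$. Here $V$ is spanned by $t = (2,-1,1,0)$, and $\epsi(t^2) = (2,2)$.
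\item[1.b)] $(1,0), (-1,0), (0,1), (0,-1)$. Here $V$ is spanned by the idempotent $(1,1,0,0)$.
\item[2.a)] $(1,0), (0,1), (-1,1), (-2,-1), (2,-1)$. Here $V$ consists of the vectors $t = (a+2b, b-a, a, b, 0)$, and $\epsi(t^2) = (2b(2a+b), 2a(a-b))$ vanishes only for $a=b=0$.
\item[2.b)] $(1,0), (1,2), (-2,1), (-3,-1), (3,-2)$. For $t = (5,2,-1,3,0)$ one has $\epsi(t) = \epsi(t^2) = 0$ and $\epsi(t^3) = (54,-12)$.
\item[2.c)] $(1,-1), (-1,1), (-1,0), (0,-1), (1,1)$. Here $V$ contains the idempotent $(1,1,0,0,0)$.
\end{enumerate}
\end{example}

\subsection{Minimal primes of invariant rings}

The next lemma is used only for Theorem~\ref{thm:branches}. Let $(S,\frakm)$ be a noetherian complete local $\CC$-algebra with residue field $\CC$. Let a linear algebraic group $G$ act on $S$, algebraically on each $S/\frakm^i$. Note that $G^0$ preserves every minimal prime of $S$.

\begin{lemma} \label{lem:invariants}
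Assume that $G^0$ acts through a quotient $\Gm$ and that, for every minimal prime $\frakp$, both weights $1$ and $-1$ occur in the cotangent space of $S/\frakp$. If the dimensions $\dim S/\frakp$ take at least $r$ different values, then $S^G$ has at least $r$ minimal primes.
\end{lemma}

\begin{proof}
Let $d = \dim S/\frakp$ be one of these values, and let $\fraka_d$ be the intersection of the minimal primes $\frakq$ with $\dim S/\frakq \neq d$. This ideal is $G$-stable and is not contained in $\frakp$. Every element of $\fraka_d$ is an $\frakm$-adically convergent sum of weight vectors in $\fraka_d$, so $\fraka_d \smallsetminus \frakp$ contains a weight vector. Multiplying it by a power of a vector of weight $1$ or $-1$ outside $\frakp$, we obtain a $G^0$-invariant element $f \in \fraka_d \smallsetminus \frakp$.

Now $f$ is a root of the monic polynomial $\prod_{\gamma \in G/G^0} (z - \gamma f)$, whose non-leading coefficients lie in $\fraka_d \cap S^G$. As $f$ is not nilpotent, one of these coefficients, say $f_d$, is not nilpotent. Choose a minimal prime of $S^G$ which avoids $f_d$. It contains $f_{d'}$ for every $d' \neq d$, because $f_d f_{d'} \in \fraka_d \cap \fraka_{d'}$ is nilpotent. So different values of $d$ give different primes.
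\end{proof}

\section{Deformations of isolated toric singularities} \label{sec:singularities}

\subsection{The results of Altmann and Riemenschneider} \label{sec:known_singularities}

For a lattice polygon $F$, let $Y_F$ be the affine toric variety of the cone over $F \times \{1\}$ in $\ZZ^3$. It is smooth away from its torus-fixed point if and only if $F$ has unit edges, and every isolated Gorenstein toric $3$-fold singularity is of this form.

\begin{theorem}[Altmann] \label{thm:altmann}
\begin{enumerate}
\item An isolated $\QQ$-Gorenstein toric singularity of dimension $\geq 3$ has hull $\CC$, unless it is Gorenstein of dimension $3$.
\item If $F$ is a lattice $m$-gon with unit edges, then $\TT^1_{Y_F}$ has dimension $m-3$ and is concentrated in degree $(0,0,-1)$.
\item For such an $F$, the hull of $Y_F$ is the completion of $A_F$ at its homogeneous maximal ideal.
\end{enumerate}
\end{theorem}

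Parts (1) and (2) are in \cite[(6.5)]{Alt95}. Part (3) is \cite[(2.4), (6.2), (7.2)]{Alt97}. There the base is the quotient of the scheme $\{ \epsi(t^k) = 0 \text{ for all } k \geq 1 \} \subseteq \CC^m$ by the translations $t \mapsto t + c \cdot 1$, and we have identified this quotient with the slice $t_m = 0$.

Toric surface singularities are cyclic quotients. We need three classical facts about them.

\begin{theorem} \label{thm:surfaces}
Let $Y = \frac{1}{n}(1,q)$ have embedding dimension $e$ and hull $R$.
\begin{enumerate}
\item If $e \geq 4$, then $\dim \TT^1_Y = a_2 + \dots + a_{e-1} - 2$, where the $a_i \geq 2$ are the entries of the Hirzebruch--Jung continued fraction of $n/(n-q)$.
\item If $e \leq 4$, then $R$ is a power series ring.
\item $R$ has a generically reduced irreducible component.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Satz~11]{Rie74}. Part (2) holds for all isolated Cohen--Macaulay singularities of codimension $\leq 2$ \cite{Sch77}. Part (3) follows from the smoothability of $Y$ \cite{Art74}: by openness of versality, the base is smooth at a point with smooth fibre.

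\subsection{Classification and failure of Murphy's law}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $Y$ be an isolated $\QQ$-Gorenstein toric singularity with $\dim \TT^1_Y \leq 2$. If $\dim Y \geq 3$, its hull is on the list by Theorem~\ref{thm:altmann} and Proposition~\ref{prop:small}. If $Y$ is a surface, then $e \leq 4$, because $e \geq 5$ would give $\dim \TT^1_Y \geq 4$ by Theorem~\ref{thm:surfaces}(1). So the hull is a power series ring in at most two variables, and is again on the list.

Conversely, Example~\ref{ex:all} realises the first six algebras, and the toric surface $uv = w^3$ realises $\CC\pow{x,y}$.

Embedding dimension and Krull dimension distinguish the seven algebras, except for 2.a and 2.b. For these two the multiplication $\frakm/\frakm^2 \times \frakm/\frakm^2 \to \frakm^2/\frakm^3$ has rank $2$ and $1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:murphy}]
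Suppose that $R\pow{u_1,\dots,u_s} \simeq \CC\pow{x_1,\dots,x_n}/(x_1^3)$. Then $R$ has no generically reduced component. By Theorems~\ref{thm:altmann} and~\ref{thm:surfaces}(3), $R$ must be the completion of some $A_F$. Passing to associated graded rings gives
\[
A_F[u_1,\dots,u_s] \simeq \CC[x_1,\dots,x_n]/(x_1^3).
\]
Hence $J_2 = 0$ and $J \neq 0$, contrary to Lemma~\ref{lem:quadrics}(1).
\end{proof}

\section{Deformations of toric Fano varieties} \label{sec:fano}

\subsection{Fano polytopes} \label{sec:known_fano}

A \emph{Fano polytope} is a lattice polytope $P$ with primitive vertices which contains the origin in its interior. Its face fan defines a toric Fano variety $X$, with torus $T$. We quote the following facts.
\begin{enumerate}
\item[(F1)] $\rH^p(X,\cO_X) = \rH^p(X,\cT_X) = 0$ for $p > 0$. For the tangent sheaf this is a case of Bott vanishing; see \cite[proof of Theorem~5.1]{Tot12}.
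\item[(F2)] $X$ is K-polystable if the polar of $P$ has its barycentre at the origin \cite[Corollary~1.2]{Ber16}. This holds when $P = -P$.
\item[(F3)] $\Aut(X)^0 = T$ if there is no Demazure root, i.e.\ no character of $T$ which takes the value $-1$ on one vertex of $P$ and non-negative values on all the others; see \cite[Proposition~2.8]{KP21} and its proof.
\end{enumerate}

\subsection{From a polygon to a Fano variety}

\begin{construction} \label{constr:polytope}
Let $F$ be a lattice polygon with unit edges. For an even integer $\ell > 0$, let $Q$ be the square with vertices $\pm(\ell,1)$ and $\pm(-1,\ell)$. Its edge vectors $\pm(\ell+1,1-\ell)$ and $\pm(\ell-1,\ell+1)$ are primitive. Take $\ell$ so large that $F$ lies in the interior of $Q$ and no edge of $Q$ is parallel to an edge of $F$. Let $P \subset \RR^3$ be the convex hull of
\[
F \times \{1\}, \qquad Q \times \{0\}, \qquad (-F) \times \{-1\}.
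\]
This is a Fano polytope with $P = -P$. Let $X$ be its toric Fano $3$-fold, and put $X_n = X \times \PP^{n-3}$ for $n \geq 3$.
\end{construction}

\begin{lemma} \label{lem:facets}
Apart from the top and the bottom, all facets of $P$ are triangles with unit edges.
\end{lemma}

\begin{proof}
The relative interior of $Q \times \{0\}$ lies in the interior of $P$, and it contains the midpoint of every segment from the top to the bottom. So no facet meets both the top and the bottom. A side facet is therefore the convex hull of a proper face of $Q \times \{0\}$ and a proper face of $\pm(F \times \{1\})$. These two faces are not both edges, since they would then be parallel. Hence the facet is a triangle. One of its edges is an edge of $Q$ or of $\pm F$, and along the other two the height changes by $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
Let $R$ be the hull of $Y_F$, and apply Construction~\ref{constr:polytope} to $F$. The toric Fano variety $X_n$ is K-polystable by (F2), because its polar polytope is a product of two polytopes with barycentre at the origin. Let $U_\Phi \subset X$ be the affine chart of a facet $\Phi$ of $P$. We claim that the maps
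\begin{equation} \label{eq:maps}
\DefqG{X_n} \longleftarrow \DefqG{X} \longrightarrow \prod_\Phi \DefqG{U_\Phi},
\end{equation}
given by product with $\PP^{n-3}$ and by restriction, are smooth and bijective on tangent spaces.

Write the plane of $\Phi$ as $\{u = h\}$, with $u$ a primitive character and $h > 0$. The index $1$ cover of $U_\Phi$ is defined by the same cone in the lattice $\{ v \in \ZZ^3 \mid u(v) \in h\ZZ \}$. Thus it is $Y_\Phi$, where $\Phi$ is regarded as a lattice polygon in its own plane. By Lemma~\ref{lem:facets} every facet has unit edges, so $\frakX$ is smooth away from the torus-fixed points. Therefore $\cTqG{q}{X}$ has finite support for $q \geq 1$. Together with (F1), this shows that $E_2^{p,q} = 0$ in \eqref{eq:spectral} for all $p > 0$.

The same vanishing holds for $X_n$, by the K\"unneth formula. Indeed, $\cTqG{q}{X_n}$ is the pull-back of $\cTqG{q}{X}$ for $q \geq 1$, and $\cT_{X_n}$ is the sum of the pull-backs of $\cT_X$ and $\cT_{\PP^{n-3}}$. Since each fixed point of $X$ lies in exactly one $U_\Phi$, the maps \eqref{eq:maps} induce isomorphisms
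\[
\TTqG{q}{X_n} \simeq \TTqG{q}{X} = \rH^0(X,\cTqG{q}{X}) \simeq \bigoplus_\Phi \TTqG{q}{U_\Phi} \qquad \text{for } q = 1,2.
\]
The claim follows from the smoothness criterion.

If $\Phi$ is a triangle, then $\TTqG{1}{U_\Phi} = (\TT^1_{Y_\Phi})^{\mu_h} = 0$ by Theorem~\ref{thm:altmann}(2), so $\DefqG{U_\Phi}$ is trivial. What remains are the charts $Y_+$ and $Y_-$ of the top and the bottom, both isomorphic to the Gorenstein variety $Y_F$. Hence $\DefqG{X_n}$ has the same hull as $\Def{Y_+} \times \Def{Y_-}$, namely $R \hatotimes R$.
\end{proof}

\subsection{Branches of many dimensions}

We first recall Altmann's description of the zero set of $J$ \cite[(2.5)]{Alt97}, which has a quick proof in the notation of \S\ref{sec:powers}. Call a subset of $\{1,\dots,m\}$ \emph{balanced} if the corresponding $e_i$ have sum zero. A point $t \in V$ is a zero of $J$ if and only if $\CC[t] \subseteq W$. By Lagrange interpolation, $\CC[t]$ is spanned by the indicator functions of the level sets of $i \mapsto t_i$. So the condition says that these level sets are balanced.

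The zero set of $J$ is therefore the union of the linear spaces
\[
L_\Pi = \{ t \in V \mid t \text{ is constant on each block of } \Pi \}, \qquad \dim L_\Pi = |\Pi| - 1,
\]
where $\Pi$ runs over the partitions of $\{1,\dots,m\}$ into balanced blocks. We have $L_\Pi \subseteq L_{\Pi'}$ if and only if $\Pi'$ refines $\Pi$. Thus the irreducible components correspond to the partitions into minimal non-empty balanced sets.

\begin{proof}[Proof of Theorem~\ref{thm:branches}]
Let $F$ be the polygon whose edges are the $6r$ distinct primitive vectors
\[
\pm(1,2j), \quad \pm(1,2j+1), \quad \pm(2,4j+1) \qquad (1 \leq j \leq r).
\]
For each $j$, the six vectors can be split into two triples with sum zero or into three pairs with sum zero. Balanced pairs and triples are minimal. So the zero set of $J$ has components of each of the dimensions $2r-1, 2r, \dots, 3r-1$. In particular, the origin is not a component.

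Let $X_n$ be as in Construction~\ref{constr:polytope}. By the proof of Theorem~\ref{thm:fano}, the hull $S$ of $\DefqG{X_n}$ is the completion of $A_F \otimes_\CC A_F$, compatibly with the natural isomorphism
\begin{equation} \label{eq:tangent}
\TTqG{1}{X_n} \simeq \TT^1_{Y_+} \oplus \TT^1_{Y_-}.
\end{equation}
Consider the linear spaces $L_+ \oplus L_-$, where $L_\pm \subseteq V \simeq \TT^1_{Y_\pm}$ are components of the zero set of $J$. Their ideals extend to pairwise incomparable primes of $S$ with nilpotent product, so these are the minimal primes of $S$. The corresponding quotients are power series rings with tangent spaces $L_+ \oplus L_-$, and their dimensions take at least $r$ values. This proves the assertion about $\stack{n}$.

It remains to check the hypotheses of Lemma~\ref{lem:invariants} for $G = \Aut(X_n)$. Since $P = -P$, a Demazure root with value $-1$ at a vertex $v$ would vanish at all vertices other than $\pm v$. These include three vertices of the top facet, which span $\RR^3$. So there are no roots, and $\Aut(X)^0 = T$ by (F3). As $\rH^0(\cT_{X_n}) = \rH^0(\cT_X) \oplus \rH^0(\cT_{\PP^{n-3}})$, we get $G^0 = T \times \mathrm{PGL}_{n-2}$.

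The factor $\mathrm{PGL}_{n-2}$ acts trivially on \eqref{eq:tangent}, because every first-order $\QQ$-Gorenstein deformation of $X_n$ is a product with $\PP^{n-3}$. By Theorem~\ref{thm:altmann}(2), the torus $T$ acts on the two summands through the opposite characters $\pm(0,0,1)$. The kernel of the resulting surjection $G^0 \to \Gm$ is reductive and acts trivially on $\frakm/\frakm^2$, hence on $S$. Finally, both weights $\pm 1$ occur in each $L_+ \oplus L_-$, since $L_\pm \neq 0$. By Lemma~\ref{lem:invariants} the ring $S^G$ has at least $r$ minimal primes, so $\modspace{n}$ has at least $r$ local branches at $[X_n]$.
\end{proof}

\end{document}
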